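\documentclass[12pt]{amsart}

\title{On the James--Hopf maps and Samelson products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give a short proof, by inclusion--exclusion, of Wu's theorem that the
$k$-th James--Hopf map of a suspension is a loop map on Samelson products of
length at least $k$. His product decomposition of $\Omega\Sigma^2X$ is
recovered as an application.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
J.~Wu's paper \cite{W}.

For a pointed space $X$, write $JX$ for the James construction,
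$E:X\to JX$ for the inclusion and $X^{(k)}$ for the $k$-th smash power. The
James--Hopf map $H_k:JX\to JX^{(k)}$ is
$$
H_k(x_1\cdots x_n)=\prod_{i_1<\cdots<i_k}(x_{i_1}\wedge\cdots\wedge x_{i_k}),
$$
where the factors are sorted first by $i_k$, then by $i_{k-1}$, and so on.
Let $S_l=[[E,\dots,E]:X^{(l)}\to JX$ be the left-normed Samelson product of
length $l$. The extension of a pointed map $f:A\to JY$ to a homomorphism of
monoids is written $\tilde f:JA\to JY$.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{main}
Suppose that $X=\Sigma X'$ with $X'$ a CW-complex. Let $k\geq1$, and let
$S:\bigvee_{l\geq k}X^{(l)}\to JX$ have components $S_l$. Then
$$
J\Bigl(\bigvee_{l\geq k}X^{(l)}\Bigr)\xrightarrow{\ \tilde S\ }JX
\xrightarrow{\ H_k\ }JX^{(k)}
$$
is homotopic to the loop map $\widetilde{H_k\circ S}$.
\end{theorem}

\begin{corollary}\label{single}
For such $X$ and each $l\geq k$, the map $H_k\circ\tilde S_l$ is homotopic to
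the loop map $\widetilde{H_k\circ S_l}$.
\end{corollary}

The idea is as follows. Appending a letter to a word multiplies its image
under $H_k$ by an increment. The increment lies in an abelian group, where it
is a sum of terms that each involve $k-1$ of the earlier letters. No such term
can involve all the variables of a commutator of length $l\geq k$, and the
commutator disappears when any one of its variables is deleted. By
inclusion--exclusion, it contributes nothing to the increment.

This is Lemma \ref{key}. It replaces the relations in the groups $K_n(k)$, the
tensor pairing, the Cartan-type formula and the inductive expansion of
commutators on which the original proof rests
\cite[Lemmas 2.2, 2.3, 3.3--3.5]{W}. It also gives the following statement,
which contains \cite[Theorem 3.8 and Proposition 3.12]{W}. Here
$\Gamma^1G=G$ and $\Gamma^{r+1}G=[\Gamma^rG,G]$.

\begin{proposition}\label{lcs}
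Let $X$ be as above and let $Z$ be any pointed CW-complex. If
$a\in\Gamma^k[Z,JX]$ and $y\in[Z,JX]$, then
$(H_k)_*(ay)=(H_k)_*(a)\cdot(H_k)_*(y)$.
\end{proposition}

We then deduce the product decomposition of \cite{W}.

\begin{notation}
Let $\tau_n$ be the self-map of $X^{(n)}$ that moves the last coordinate to
the front. Put $\beta_1=1$ and $\beta_n=(1-\tau_n)\circ(\beta_{n-1}\wedge1)$.
For a prime $p$ and $n>1$ prime to $p$, let $L_n(X)$ be the mapping telescope
of $\frac1n\beta_n$ on the $p$-localization of $X^{(n)}$.
\end{notation}

\begin{theorem}[{\cite[Theorem 1.6]{W}}]\label{split}
Let $X$ be as above. Suppose that the integers $1<k_1<k_2<\cdots$ are prime to
$p$ and that none of them divides another. Then there is a space $W$ with
$$
(JX)_{(p)}\simeq\prod_jJL_{k_j}(X)\times W.
$$
\end{theorem}

Section 2 introduces the groups in which the increments lie. Theorem
\ref{main} and Proposition \ref{lcs} are proved in Section 3, and Theorem
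\ref{split} in Section 4. No result of \cite{W} is assumed.

\section{The groups $A_k(Z)$}

From now on $X=\Sigma X'$. Spaces are compactly generated, and maps and
homotopies are pointed. We use two classical facts.

\begin{enumerate}
\item[(a)] For a connected CW-complex $Y$, the space $JY$ is a CW-complex
filtered by word length, with quotients $Y^{(r)}$, and it is naturally
equivalent to $\Omega\Sigma Y$ as an $H$-space \cite{J}. A homomorphism
$\tilde f$ corresponds to the loop of the adjoint of $f$. In particular
$[Z,JY]$ is a group under pointwise multiplication. If $Z$ is a suspension,
this group is abelian and its product agrees with the one given by the
suspension coordinate.
\item[(b)] The quotient map $q:X^n\to X^{(n)}$ has a right homotopy inverse
after one suspension.
\end{enumerate}

\begin{notation}
Define $D_k:(JX)_+\wedge X\to JX^{(k)}$ by
$$
D_k(x_1\cdots x_n;x)=\prod_{i_1<\cdots<i_{k-1}}
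(x_{i_1}\wedge\cdots\wedge x_{i_{k-1}}\wedge x),
$$
with the factors sorted as in $H_{k-1}$. For $k=1$ this means $D_1(w;x)=x$.
For $w\in JX$ and $x\in X$, the factors of $H_k(wx)$ that use the final letter
come last, so
\begin{equation}\label{rec}
H_k(wx)=H_k(w)\cdot D_k(w;x).
\end{equation}
For a CW-complex $Z$, put
$$
A_k(Z)=[Z_+\wedge X,\,JX^{(k)}].
$$
This group is contravariant in $Z$. It is \emph{abelian}, because
$Z_+\wedge X$ is a suspension, and we write it additively. For $f:Z\to JX$,
let $\partial f\in A_k(Z)$ be the class of $z\wedge x\mapsto D_k(f(z);x)$. It
depends only on the homotopy class of $f$, and
$\partial(f\circ g)=g^*\partial f$.
\end{notation}

We need James's splitting argument in the following form.

\begin{lemma}\label{detect}
Let a CW-complex $Y$ be the union of subcomplexes
$*=Y_0\subset Y_1\subset\cdots$. Suppose given, for each $r\geq1$, a family of
maps $\pi_\alpha:X^{n_\alpha}\to Y_r$, with $n_\alpha\geq1$, which induce a
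homeomorphism $\bigvee_\alpha X^{(n_\alpha)}\to Y_r/Y_{r-1}$. If
$f,g:Y\to JX^{(k)}$ satisfy $f\circ\pi_\alpha\simeq g\circ\pi_\alpha$ for all
$r$ and $\alpha$, then $f\simeq g$.
\end{lemma}

\begin{proof}
Choose right homotopy inverses
$\sigma_\alpha:\Sigma X^{(n_\alpha)}\to\Sigma X^{n_\alpha}$ of $\Sigma q$. The
maps $\Sigma\pi_\alpha\circ\sigma_\alpha$ assemble to
$$
\Theta:\bigvee_{r,\alpha}\Sigma X^{(n_\alpha)}\longrightarrow\Sigma Y.
$$
This map respects the filtrations by $r$ and is homotopic to the identity on
each filtration quotient. It is therefore a homology isomorphism of simply
connected CW-complexes, hence a homotopy equivalence. The adjoints
$\Sigma Y\to\Sigma X^{(k)}$ of $f$ and $g$ become homotopic on every wedge
summand after composition with $\Theta$, so they are homotopic.
\end{proof}

\begin{remark}
Studying maps out of $JX$ on the Cartesian powers of $X$ is F.~Cohen's method
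\cite{C}, and it is followed in \cite{W}. The recursion (\ref{rec}), and the
fact that factors with the same last letter commute, both occur in the proof
of \cite[Lemma 3.4]{W}. Our order of factors is the one used there. It is
called left lexicographical in \cite{W} and right lexicographical in
\cite{GW}.
\end{remark}

\section{Calculations with Words}

\begin{definition}
Let $Z=Z_0\times Z_1\times\cdots\times Z_l$ be a product of pointed
CW-complexes. A {\bf letter} is a map $Z\to X$ that factors through the
projection to one of the $Z_i$. A {\bf word} is a map $Z\to JX$ given as a
pointwise product of finitely many letters. For $1\leq i\leq l$, let
$\varepsilon_i:Z\to Z$ replace the coordinate $z_i$ by the base point.
\end{definition}

We write $H_k(w)$ for $H_k\circ w$.

\begin{lemma}\label{key}
Let $l\geq k$. Let $c$ be a word such that $c\circ\varepsilon_i$ is null
homotopic for $1\leq i\leq l$, and let $w$ be a word whose letters depend only
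on $z_0$. Then
$$
H_k(cw)\simeq H_k(c)\cdot H_k(w).
$$
\end{lemma}

\begin{proof}
The $d_i=\varepsilon_i^*$ are commuting endomorphisms of the abelian group
$A_k(Z)$. Put
$$
P=(1-d_1)\cdots(1-d_l),\qquad\theta=\partial(cw)-\partial w.
$$
Since $(cw)\circ\varepsilon_i\simeq w=w\circ\varepsilon_i$, we have
$d_i\theta=0$ for every $i$. Hence $P\theta=\theta$.

By the definition of $D_k$, both $\partial(cw)$ and $\partial w$ are sums of
classes of maps
$$
z\wedge x\longmapsto u_1(z)\wedge\cdots\wedge u_{k-1}(z)\wedge x,
$$
where the $u_j$ are letters. As $k-1<l$, each such map is independent of some
$z_i$ with $1\leq i\leq l$. Its class is killed by $1-d_i$, and so by $P$.
Thus $\theta=P\theta=0$, that is, $\partial(cw)=\partial w$.

For a letter $u$, composing with the map $Z\to Z_+\wedge X$,
$z\mapsto z\wedge u(z)$, gives $D_k(cw;u)\simeq D_k(w;u)$. Now induct on the
length of $w$. The lemma is clear for the empty word. If it holds for $w$,
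then by (\ref{rec})
\begin{align*}
H_k(cwu)&=H_k(cw)\,D_k(cw;u)\\
&\simeq H_k(c)\,H_k(w)\,D_k(w;u)=H_k(c)\,H_k(wu).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu:X\to X$ reverse the suspension coordinate, so that $E\circ\nu$ is
inverse to $E$ in $[X,JX]$. Write out the commutator $[[x_1,\dots,x_l]$ and
replace each $x_i^{-1}$ by $\nu(x_i)$. This gives a word $c_l:X^l\to JX$, and
$c_l\simeq S_l\circ q$ by the definition of the Samelson product. In
particular $c_l$ becomes null homotopic when any coordinate is replaced by the
base point.

For $\alpha=(l_1,\dots,l_r)$ with all $l_j\geq k$, define
\begin{gather*}
\pi_\alpha:X^{l_1}\times\cdots\times X^{l_r}\to
J\Bigl(\bigvee_{l\geq k}X^{(l)}\Bigr),\\
\pi_\alpha(y_1,\dots,y_r)=q(y_1)\cdots q(y_r).
\end{gather*}
Let $b_j$ be the word $c_{l_j}(y_j)$. Apply Lemma \ref{key} to $c=b_1$ and
$w=b_2\cdots b_r$, taking $Z_1,\dots,Z_{l_1}$ to be the first $l_1$ copies of
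$X$ and $Z_0$ to be the product of the others. By induction on $r$,
$$
H_k\circ\tilde S\circ\pi_\alpha\simeq H_k(b_1\cdots b_r)
\simeq H_k(b_1)\cdots H_k(b_r)\simeq\widetilde{H_k\circ S}\circ\pi_\alpha.
$$
The maps $\pi_\alpha$ satisfy the hypothesis of Lemma \ref{detect} for the
word length filtration. Hence $H_k\circ\tilde S\simeq\widetilde{H_k\circ S}$.
\end{proof}

Corollary \ref{single} follows by restriction to the submonoid $JX^{(l)}$.

\begin{proof}[Proof of Proposition \ref{lcs}]
The elements $a$ that satisfy the formula for all $y$ form a subgroup, so we
may take $a=[[a_1,\dots,a_k]$. By naturality we may take $Z=(JX)^{k+1}$, with
$y,a_1,\dots,a_k$ the projections. Filter this space by total word length. By
Lemma \ref{detect}, it is enough to check the formula on each product
$X^{n_0}\times\cdots\times X^{n_k}$. There $y$ is a word on the factor
$Z_0=X^{n_0}$. Each $a_i$ is a word $x_1\cdots x_{n_i}$ on $Z_i=X^{n_i}$, with
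inverse $\nu(x_{n_i})\cdots\nu(x_1)$. So $a$ is represented by a word $c$. The
map $c\circ\varepsilon_i$ is null homotopic, because it represents a
commutator with a trivial entry. Lemma \ref{key} applies.
\end{proof}

\begin{remark}
As recorded in \cite[Remark 3.11]{W}, the case $k=2$ of Theorem \ref{main} is
due to Cohen, and its homological version to Cohen and Taylor. The operator
$P$ is the projection onto a cross-effect in the sense of Eilenberg and
Mac~Lane \cite{EM}. The identity $\partial(cw)=\partial w$ is analogous to the
fact that the Magnus expansion of a commutator of length $l$ has no terms in
degrees $1,\dots,l-1$. Pavutnitskiy and Wu \cite{PW} relate $H_k$ to that
expansion, and they use Fox derivatives and alternating sums over subwords to
show that $H_k$ respects suitably weighted lower central series.
\end{remark}

\begin{remark}
If the factors of $H_k$ are instead sorted first by $i_1$, then by $i_2$, and
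so on, the same proof of Theorem \ref{main} works with letters appended on the
left.
\end{remark}

\section{Proof of Theorem \ref{split}}

As in \cite{W}, the decomposition comes from a triangular matrix. We form it
on homotopy groups, so that no reduction to finite complexes is needed. The
zero entries come from a second use of the operator $P$.

\begin{lemma}\label{zero}
If $l>k$ and $k$ does not divide $l$, then $H_k\circ\tilde S_l$ is null
homotopic.
\end{lemma}

\begin{proof}
By Corollary \ref{single} it suffices to show that $H_k\circ S_l$ is null
homotopic. By (b), it suffices to show that the class $g$ of $H_k(c_l)$ is
trivial. Take $Z=X^l$, with $Z_0$ a point. Let $G\subset[X^l,JX^{(k)}]$ be the
subgroup generated by the classes $u_1\wedge\cdots\wedge u_k$, where the $u_j$
are letters. Then $g\in G$. Each $d_i=\varepsilon_i^*$ fixes or kills each
generator, so it preserves $G$, and $d_ig=1$.

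Recall that the left-normed commutators of length $r$ in the generators
generate $\Gamma^rG$ as a normal subgroup, and hence generate the abelian
group $\Gamma^rG/\Gamma^{r+1}G$ \cite[Chapter 5]{MKS}. Such a commutator is
built from $rk$ letters.

If $rk<l$, each of these commutators omits a coordinate, so $P=\prod(1-d_i)$
is zero on $\Gamma^rG/\Gamma^{r+1}G$. If moreover $g\in\Gamma^rG$, then $P$
fixes its class, and so $g\in\Gamma^{r+1}G$. By induction $g\in\Gamma^mG$,
where $m=\lceil l/k\rceil$.

A commutator of length $m$ in the generators factors, by way of a Samelson
product, through a smash product of letters
$u_1\wedge\cdots\wedge u_{mk}:X^l\to X^{(mk)}$. Since $mk>l$, two of these
letters depend on the same coordinate. The reduced diagonal $X\to X\wedge X$
of a suspension is null homotopic, and therefore so is this smash product.
Thus $\Gamma^mG=1$ and $g=1$.
\end{proof}

Now localize at $p$, and let $n>1$ be prime to $p$. We identify
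$(JX^{(n)})_{(p)}$ with $JY$, where $Y=(X^{(n)})_{(p)}$ is a simply connected
suspension. Let $\rho:Y\to L_n(X)$ be the map into the telescope.

\begin{lemma}\label{diag}
The map $\rho$ has a right homotopy inverse $s$. If
$\phi_n=\tilde S_n\circ J(s)$ and $\psi_n=J(\rho)\circ H_n$, then
$\psi_n\circ\phi_n$ is a self-equivalence of $JL_n(X)$.
\end{lemma}

\begin{proof}
Take homology with coefficients in ${\bf F}_p$ or ${\bf Q}$. Together these
detect equivalences of simply connected $p$-local spaces. Put
$V=\overline H_*X$. The endomorphism $(\beta_n)_*$ of $V^{\otimes n}$ sends
$v_1\otimes\cdots\otimes v_n$ to the graded bracket $[[v_1,\dots,v_n]$. The
Dynkin--Specht--Wever identity, which is an identity in the integral group
ring of the symmetric group \cite[Chapter 5]{MKS}, says that
$(\beta_n)_*^2=n(\beta_n)_*$. So $e=\frac1n\beta_n$ is idempotent in homology.
If $L'$ is the telescope of $1-e$, it follows that
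$Y\to Y\vee Y\to L_n(X)\vee L'$ is a homology isomorphism, hence an
equivalence. This gives $s$. We also have $\rho_*e_*=\rho_*$.

By the Bott--Samelson theorem \cite{BS}, $H_*JX$ is the tensor algebra $T(V)$.
The elements of $V$ are primitive, as $X$ is a suspension, and the Samelson
product induces the graded commutator on primitive classes \cite{S}. Thus
$(S_n)_*$ is $(\beta_n)_*$ followed by the inclusion
$V^{\otimes n}\subset T(V)$. Since
$H_n(x_1\cdots x_n)=x_1\wedge\cdots\wedge x_n$, we obtain
$$
(H_n\circ S_n)_*=E_*(\beta_n)_*.
$$
By Corollary \ref{single}, $(\psi_n\circ\phi_n)_*$ is an algebra endomorphism
of $T(\overline H_*L_n(X))$. On the generators it is
$$
\rho_*(\beta_n)_*s_*=n\rho_*e_*s_*=n\rho_*s_*=n.
$$
It is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $B$ be the weak product of the spaces $JL_{k_j}(X)$. Since $JL_n(X)$ is
$(n-1)$-connected, $B$ is weakly equivalent to the full product, and only
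finitely many factors contribute to each homotopy group. Give $(JX)_{(p)}$ a
multiplication with strict unit, and multiply the maps $\phi_{k_j}$ in order
to obtain $\Phi:B\to(JX)_{(p)}$. Let
$$
\Psi=(\psi_{k_i})_i:(JX)_{(p)}\to\prod_iJL_{k_i}(X).
$$
On each homotopy group, $\Psi\circ\Phi$ is given by the finite matrix with
entries $(\psi_{k_i}\circ\phi_{k_j})_*$. These vanish for $i<j$ by Lemma
\ref{zero}, and they are invertible for $i=j$ by Lemma \ref{diag}. Hence
$\Psi\circ\Phi$ is a weak equivalence.

Let $W$ be a CW-approximation to the homotopy fibre of $\Psi$. The long exact
homotopy sequence of $\Psi$ is split by $\Phi$. So the product of $\Phi$ with
the map $W\to(JX)_{(p)}$ is an isomorphism on homotopy groups, and
$B\times W\simeq(JX)_{(p)}$.
\end{proof}

\begin{remark}
The statements of both lemmas are known. Lemma \ref{zero} is due to Grbi\'c
and Wu \cite[Theorem 1.1]{GW}, who assume only that the reduced diagonal of
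$X$ is null homotopic. Lemma \ref{diag} is quoted in \cite{W} from work of
Cohen and Wu, and the proof above is the standard one. Larger natural factors
of the tensor algebra are constructed in \cite{LLW}.
\end{remark}

\end{document}
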